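\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{warn}[lemma]{Warning}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fr}{\operatorname{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Juggler's friezes by factorization}
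\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives short, self-contained proofs of the theorems of Docampo and Muller on \textbf{juggler's friezes}: periodicity, duality, the characterization by linear recurrences, the parametrization by part of a Grassmannian, and the relation between duality and the twist. All of them come from one identity. Up to signs, a frieze and its dual are commuting matrices whose product is the identity minus a shift. The proofs use only elementary linear algebra and hold over any field.
\end{abstract}

\maketitle

Friezes go back to Coxeter \cite{Cox71}. A tame $\SL(k)$-frieze is periodic, encodes a linear recurrence with periodic or antiperiodic solutions, has a Gale dual, and corresponds to a point of a Grassmannian \cite{MGOST14,BFGST21}. Docampo and Muller \cite{DM22} extended this theory to every positroid variety by letting the lower edge of the frieze follow a juggling function.

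Their proofs draw on two substantial sources. One is the theory of reduced recurrences and solution matrices in \cite{Mul19}. The other is the theory of the twist in \cite{MS17}, including the inversion of the boundary measurement map of a plabic graph. We use neither. Instead we work with the equation
\[ \C\D=\D\C=\Omega, \]
in which $\C$ is the frieze, $\D$ is its dual with alternating signs, and $\Omega$ is the identity minus a signed shift by the period.
\begin{itemize}
\item A prefrieze is a frieze exactly when it is a factor of $\Omega$, and exactly when its solutions are superperiodic (Theorem \ref{thm:char}).
\item Duality exchanges the factors, and periodicity says that $\C$ commutes with $\Omega$ (Theorem \ref{thm:dual}).
\item The columns of $\D$ give the solutions of $\C x=0$ (Theorem \ref{thm:sol}).
\item The columns of $\D$ are also the linear relations among the columns of a unimodular matrix. This parametrizes friezes, with an explicit inverse (Theorem \ref{thm:param}).
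\item Setting $\Omega=0$ gives the relation between duality and the twist (Theorem \ref{thm:twist}).
\end{itemize}

The idea of dividing $\Omega$ is Krichever's. For periodic operators of constant order, he observed that superperiodicity is such a divisibility. When the order and period are coprime, he used spectral curves to identify the quotient with the Gale dual \cite[Lemma 1.3, Theorem 1.4]{Kri15}. What we add is that, for an arbitrary juggling function, the pivots of a prefrieze cannot cancel in a product, so either factor forces the shape of the other. This use of pivots is in the spirit of the reduced matrices of \cite{Mul19}, and the pair $(\C,\D)$ is a matrix factorization in the sense of \cite{Eis80}. Two steps are condensed from \cite{DM22}: translating the frieze conditions by Jacobi's identity, and computing the twist by Cramer's rule.

Sections \ref{sec:friezes} and \ref{sec:cons} recall the definitions of \cite{DM22} and state the theorems. After a worked example, everything is proven in Section \ref{sec:proofs}.

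\section{Juggler's friezes}\label{sec:friezes}

\subsection{Juggling functions}

Fix a field $\Bbbk$ and an integer $n\geq1$. A \textbf{juggling function} is a bijection $\pi:\ZZ\to\ZZ$ with $\pi(i+n)=\pi(i)+n$ and $i\leq\pi(i)\leq i+n$. Its fixed points are \textbf{loops}, its \textbf{number of balls} is the average of $\pi(i)-i$, and its \textbf{dual} is $\pi^\dagger:=\pi^{-1}+n$.

Throughout, $\pi$ has $h$ balls and $\sigma:=\pi^\dagger$. Then $\sigma$ has $k:=n-h$ balls, and the two play symmetric roles:
\[ \sigma^{-1}(c)=\pi(c)-n,\qquad \pi^{-1}(c)=\sigma(c)-n. \]
We set $\ep:=(-1)^{k-1}$ and
\[ S_\pi(a,b):=\{i\mid a<i,\ \pi(i)<b\},\qquad L_a:=\{c\mid \sigma^{-1}(c)<a\leq c\}\subset[a,a+n). \]
The sets $L_a$ are the \textbf{landing schedules} of $\sigma$. Since $L_{a+1}=(L_a\cup\{\sigma(a)\})\sm\{a\}$, they all have the same size. That size is $k$, because $\sigma(i)$ lies in exactly $\sigma(i)-i$ of them.

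\subsection{Prefriezes and friezes}

We treat friezes as $\ZZ\times\ZZ$-matrices; the familiar picture is obtained by a $45^\circ$ rotation.

\begin{defn}
A \textbf{$\pi$-prefrieze} is a matrix $\C$ such that
\[ \C_{a,a}=1,\qquad \C_{\pi(b),b}=(-1)^{|S_\pi(b,\pi(b))|},\qquad \C_{a,b}=0\ \text{ unless }\ \pi^{-1}(a)\leq b\leq a\leq\pi(b). \]
The entries $\C_{\pi(b),b}$ are its \textbf{pivots}. It is a \textbf{$\pi$-frieze} if two further conditions hold.
\begin{itemize}
\item (\textbf{frieze}) If $\sigma(a)\leq b<a+n\leq\pi(b)$ and $I=S_\sigma(a-1,b+1)$, then
\[ \det\C_{[a,b]\sm I,\,[a,b]\sm\sigma(I)}=1. \]
\item (\textbf{tameness}) If $\sigma(a)<b<a+n$ or $b<a+n<\pi(b)$, and $J=S_\sigma(a,b)$, then
\[ \det\C_{(a,b]\sm J,\,[a,b)\sm\sigma(J)}=0. \]
\end{itemize}
The \textbf{dual} of a $\pi$-prefrieze is
\[ \C^\dagger_{a,b}:=\begin{cases}\det\C_{(b,a],[b,a)}&\text{if }b\leq a<b+n,\\ (-1)^h&\text{if }\pi(a)=a=b+n,\\ 0&\text{otherwise.}\end{cases} \]
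\end{defn}

\begin{warn}
We index the minor in $\C^\dagger$ as in \cite[Section 1.3]{DM22}. The sign at a loop is printed as $(-1)^{h-1}$ in Section 3.7 of the arXiv version of that paper. It has to be $(-1)^h$ for $\C^\dagger$ to be a $\sigma$-prefrieze, as one sees already for $n=1$ and $\pi=\mathrm{id}$.
\end{warn}

\subsection{Juggler's friezes as factors}

Let $\Z$ be the matrix with $\Z_{b+n,b}=\ep$ for all $b$ and zeros elsewhere, and put
\[ \Omega=\Omega_\pi:=1-\Z. \]
A sequence $x$ is \textbf{superperiodic} if $x_{a+n}=\ep x_a$ for all $a$; that is, if $\Omega x=0$. A matrix $\M$ is \textbf{periodic} if $\M_{a+n,b+n}=\M_{a,b}$; that is, if it commutes with $\Omega$. It is \textbf{banded} if it is supported on finitely many diagonals. Let $\E$ be the diagonal matrix with entries $(-1)^a$, and write $\M^*:=\E\M\E$. Note that $\Omega_\pi^*=\Omega_\sigma$.

\begin{thmA}\label{thm:char}
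For a $\pi$-prefrieze $\C$, the following are equivalent.
\begin{enumerate}
\item $\C$ is a $\pi$-frieze.
\item $\C^\dagger$ is a $\sigma$-prefrieze.
\item $\C\D=\D\C=\Omega$ for some banded lower triangular matrix $\D$.
\item Every solution of $\C x=0$ is superperiodic.
\end{enumerate}
The matrix in \textup{(3)} necessarily satisfies $\D^*=\C^\dagger$.
\end{thmA}

\begin{thmA}\label{thm:dual}
If $\C$ is a $\pi$-frieze, then $\C$ is periodic, $\C^\dagger$ is a $\sigma$-frieze, and $\C^{\dagger\dagger}=\C$.
\end{thmA}

\begin{thmA}\label{thm:sol}
Let $\C$ be a $\pi$-frieze. For each $b$ with $\pi(b)\neq b$, let $x^b$ be the superperiodic sequence with $x^b_a=(-1)^{a+b}\C^\dagger_{a,b}$ for $b\leq a<b+n$. The span of the $x^b$ is the space of solutions of $\C x=0$.
\end{thmA}

\section{Constructing juggler's friezes}\label{sec:cons}

\subsection{$\sigma$-unimodular matrices}

For a $k\times n$-matrix $\A$ and $I\subset\ZZ$, let $\A_I$ consist of the columns whose indices are congruent mod $n$ to elements of $I$, in their original order. The matrix $\A$ is \textbf{$\sigma$-unimodular} if
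\[ \det\A_{L_a}=1\quad\text{and}\quad \operatorname{rank}\A_{[a,b]}\leq|L_a\cap[a,b]|\qquad\text{whenever }a\leq b<a+n. \]
Taking row spans identifies the $\SL(k)$-orbits of such matrices with the unimodular part of the positroid variety of $\sigma$; see \cite{KLS13,DM22}. For such an $\A$, put
\[ \Fr(\A)_{a,b}:=\begin{cases}(-1)^{|S_\pi(b,a)|}\det\A_{(L_a\sm\{a\})\cup\{b\}}&\text{if }b\leq a<b+n\text{ and }\sigma(a)\neq a,\\ 1&\text{if }\sigma(a)=a=b,\\ (-1)^k&\text{if }\sigma(a)=a=b+n,\\ 0&\text{otherwise,}\end{cases} \]
where a repeated residue makes the determinant $0$.

Write $v_1,\dots,v_n$ for the columns of $\A$, and extend them by $v_{c+n}=\ep v_c$. For $a\in\ZZ$, define $t_a\in\Bbbk^k$ by
\[ t_a\cdot v_c=\delta_{a,c}\qquad\text{for all }c\in L_a. \]
Then $t_{a+n}=\ep t_a$, and $t_a=0$ if $\sigma(a)=a$. The \textbf{twist} $\tau(\A)$ is the matrix with columns $t_1,\dots,t_n$ \cite{MS16,MS17}. For $\G\in\SL(k)$ we have $\Fr(\G\A)=\Fr(\A)$ and $\tau(\G\A)=(\G^\top)^{-1}\tau(\A)$.

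\subsection{Relation to the Grassmannian}

The \textbf{fold} of a periodic banded matrix $\M$ is the $n\times n$-matrix
\[ \overline\M_{a,b}:=\sum_j\ep^j\M_{a,b+jn}=\sum_j\ep^j\M_{a+jn,b}. \]
It describes the action of $\M$ on superperiodic sequences, in the coordinates $x_1,\dots,x_n$. Hence folding respects products, and $\overline\Omega=0$.

\begin{thmA}\label{thm:param}
If $\A$ is $\sigma$-unimodular, then $\Fr(\A)$ is a $\pi$-frieze with fold $\tau(\A)^\top\A$. The resulting map
\[ \SL(k)\backslash\{\text{$\sigma$-unimodular matrices}\}\xrightarrow{\ \Fr\ }\{\text{$\pi$-friezes}\} \]
is a bijection. Its inverse sends $\C$ to the rows of $\overline\C$ indexed by $L_1$.
\end{thmA}

\begin{rem}
If $\sigma$ has no loops, then $\overline\C_{a,b}$ equals $\C_{a,b}$ for $b\leq a$ and $\ep\C_{a,b-n}$ for $b>a$. The first assertion then says that $\Fr(\A)$ is obtained by unwrapping $\tau(\A)^\top\A$, which is the twist construction of \cite{DM22}.
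\end{rem}

A \textbf{positive complement} of a $k\times n$-matrix $\A$ of rank $k$ is an $h\times n$-matrix $\A^\ddagger$ with $\det\A_I=\det\A^\ddagger_{[n]\sm I}$ for all $k$-element sets $I\subset[n]$. Its maximal minors determine it up to $\SL(h)$.

\begin{thmA}\label{thm:twist}
Let $\A$ be $\sigma$-unimodular. Each positive complement $\A^\ddagger$ is the twist of a unique $\pi$-unimodular matrix $\tau^{-1}(\A^\ddagger)$. That matrix is a positive complement of $\tau(\A)$, and
\[ \Fr(\A)^\dagger=\Fr(\tau(\A)^\ddagger)=\Fr(\tau^{-1}(\A^\ddagger)). \]
\end{thmA}

\section*{Intermission: A factorization of period four}

Let $n=4$, and let $\sigma$ send $1,2,3,4$ to $4,3,5,6$, so that $k=2$ and $\ep=-1$. A $\sigma$-unimodular matrix and its twist are
\[ \A=\begin{bmatrix}1&0&0&-1\\0&1&1&1\end{bmatrix},\qquad \tau(\A)=\begin{bmatrix}1&1&1&0\\0&1&1&1\end{bmatrix}. \]
After rotation, two periods of $\C=\Fr(\A)$ look as follows.
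\[ \begin{array}{cccccccccccccccc}
&1&&1&&1&&1&&1&&1&&1&&1\\
1&&1&&1&&1&&1&&1&&1&&1&\\
&&&1&&1&&&&&&1&&1&&\\
-1&&&&&&&&-1&&&&&&&
\end{array} \]
Record a periodic matrix by $\M(z)_{a,b}=\sum_j(\ep z)^j\M_{a,b-jn}$, so that $\M(1)$ is its fold. The factorization of $\Omega$ becomes
\[ \C(z)\D(z)=\begin{bmatrix}1&0&0&-z\\1&1&z&0\\1&1&1&0\\0&1&1&1\end{bmatrix}\begin{bmatrix}1&0&-z&z\\-1&1&0&-z\\0&-1&1&0\\1&0&-1&1\end{bmatrix}=(1-z)\,\mathrm{Id}. \]
One checks that $\C(1)=\tau(\A)^\top\A$. The columns of $\D$ record the relations
\[ v_1-v_2+v_4=0,\qquad v_2-v_3=0,\qquad v_3-v_4+v_5=0,\qquad v_4-v_5+v_6=0. \]

\section{Proofs of Theorems}\label{sec:proofs}

Lower triangular $\ZZ\times\ZZ$-matrices form a ring, in which the unitriangular ones are invertible. Restriction to the rows and columns in an interval respects products. We write $\C^{-1}$ for the inverse in this ring, and call the set of positions $(a,b)$ with $0\leq a-b<n$ the \textbf{strip}.

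We will use \textbf{Jacobi's identity}: if $\G$ is an invertible matrix indexed by a finite interval $W$, and $P,Q\subset W$ have the same size, then
\[ \det(\G^{-1})_{P,Q}=(-1)^{\sum P+\sum Q}\,\det\G_{W\sm Q,\,W\sm P}\,/\det\G. \]
For a prefrieze $\C$, the case of $1\times1$ minors says that $(\C^\dagger)^*$ agrees with $\C^{-1}$ on the strip. The general case then gives
\begin{equation}\label{eq:jacobi}
\det\C^\dagger_{P,Q}=\det\C_{W\sm Q,\,W\sm P}\qquad\text{if }|W|\leq n.
\end{equation}

\subsection{Three facts about pivots}

Put $p(b):=|L_{b+1}\cap(b,\sigma(b)]|$.

\begin{lemma}\label{lem:signs}
If $\C$ is a $\pi$-prefrieze and $\D^*$ is a $\sigma$-prefrieze, then
\[ \D_{\sigma(b),b}=(-1)^{p(b)}\qquad\text{and}\qquad\C_{b+n,\sigma(b)}=(-1)^{k-p(b)}. \]
Moreover, $\D^*$ agrees with $\C^\dagger$ off the strip.
\end{lemma}

\begin{proof}
Let $c=\sigma(b)$. An element $i$ of $(b,c]$ lies in $L_{b+1}$ if $\sigma^{-1}(i)\leq b$, and in $\sigma(S_\sigma(b,c))$ otherwise. So $c-b-|S_\sigma(b,c)|=p(b)$, which gives the first sign. The set $S_\pi(c,b+n)=\{i>c\mid\sigma^{-1}(i)<b\}$ consists of the remaining $k-p(b)$ elements of $L_{b+1}$, which gives the second. Off the strip, the only nonzero entries of $\D^*$ are the pivots with $\sigma(b)=b+n$. There $p(b)=k$, so the entry is $(-1)^{n+k}=(-1)^h$.
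\end{proof}

\begin{lemma}\label{lem:tri}
Suppose the entries of $\M$ with row and column in $(a,b)$ obey the rules for a $\pi$-prefrieze. Then $\det\M_{\pi(I),I}=1$ for $I=S_\pi(a,b)$.
\end{lemma}

\begin{proof}
The matrix $(\M_{\pi(j),i})_{j,i\in I}$ is triangular, with pivots on its diagonal. For $i\in I$, the set $S_\pi(i,\pi(i))$ consists of the $j\in I$ with $j>i$ and $\pi(j)<\pi(i)$. So the product of these pivots is the sign of the permutation that sorts the rows.
\end{proof}

\begin{lemma}\label{lem:lead}
Let $\C$ be a $\pi$-prefrieze. Let $x$ be a column vector and $y$ a row vector, both nonzero and finitely supported.
\begin{enumerate}
\item[(a)] If $c\in\supp x$ maximizes $\pi(c)$, then the last nonzero entry of $\C x$ is $\C_{\pi(c),c}\,x_c$, in position $\pi(c)$.
\item[(b)] If $c\in\supp y$ minimizes $\pi^{-1}(c)$, then the first nonzero entry of $y\C$ is $y_c\,\C_{c,\pi^{-1}(c)}$, in position $\pi^{-1}(c)$. The last nonzero entry is in position $\max\supp y$.
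\end{enumerate}
\end{lemma}

\begin{proof}
Column $c$ ends in position $\pi(c)$, while row $c$ begins in position $\pi^{-1}(c)$ and ends in position $c$. Different $c$ give different positions, so the extreme terms cannot cancel.
\end{proof}

\subsection{The four characterizations (Theorem \ref{thm:char})}

\begin{proof}[Proof of $(1)\Leftrightarrow(2)$]
By \eqref{eq:jacobi}, the frieze and tameness equations at $(a,b)$ read
\[ \det\C^\dagger_{\sigma(I),I}=1\qquad\text{and}\qquad\det\C^\dagger_{\sigma(J)\cup\{b\},\,\{a\}\cup J}=0. \]
Tameness is imposed exactly when $(b,a)$ is a position in the strip where a $\sigma$-prefrieze must vanish.

On the diagonal and off the strip, $\C^\dagger$ obeys the rules for a $\sigma$-prefrieze (Lemma \ref{lem:signs}). Let $a<b<a+n$, and suppose it obeys them at all positions closer to the diagonal than $(b,a)$. Then $\C^\dagger_{b,i}=0$ for $i\in J$. Expanding along the last row and applying Lemma \ref{lem:tri} to $\sigma$ gives
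\begin{equation}\label{eq:corner}
\det\C^\dagger_{\sigma(J)\cup\{b\},\,\{a\}\cup J}=(-1)^{|J|}\,\C^\dagger_{b,a}.
\end{equation}
If a zero is required at $(b,a)$, tameness supplies it. If $b=\sigma(a)$, then $I=\{a\}\cup J$, and the frieze equation gives the required pivot $(-1)^{|J|}$. By induction, (1) implies (2). Conversely, (2) gives tameness by \eqref{eq:corner} and the frieze condition by Lemma \ref{lem:tri}.
\end{proof}

\begin{proof}[Proof of $(2)\Leftrightarrow(3)$]
Let $\D$ be any banded lower triangular matrix which agrees with $\C^{-1}$ on the strip. Then $\C\D$ and $\D\C$ agree with $\Omega$ on the strip. So $\C\D=\Omega$ if and only if each column $b$ of $\C\D$ ends with $-\ep=(-1)^k$ in position $b+n$. By Lemmas \ref{lem:lead}(a) and \ref{lem:signs}, this means that, for all $b$,
\[ \D_{c,b}=0\ \text{ whenever }\ b<\sigma^{-1}(c),\qquad\text{and}\qquad\D_{\sigma(b),b}=(-1)^{p(b)}. \]
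Likewise, $\D\C=\Omega$ if and only if each row $a$ of $\D\C$ begins with $(-1)^k$ in position $a-n$. The pivots of $\C$ are periodic, so by Lemmas \ref{lem:lead}(b) and \ref{lem:signs} this means that, for all $c$,
\[ \D_{a,c}=0\ \text{ whenever }\ a>\sigma(c),\qquad\text{and}\qquad\D_{\sigma(c),c}=(-1)^{p(c)}. \]
Thus $\C\D=\D\C=\Omega$ if and only if $\D^*$ is a $\sigma$-prefrieze.

Given (2), apply this to $\D=(\C^\dagger)^*$. Given (3), apply it to $\D=\C^{-1}\Omega$. Then $\D^*$ is a $\sigma$-prefrieze, and it agrees with $\C^\dagger$ both on and off the strip.
\end{proof}

\begin{proof}[Proof of $(3)\Leftrightarrow(4)$]
Given (3), $\C x=0$ implies $\Omega x=\D\C x=0$.

Assume (4). Sequences form the dual of the space of finitely supported row vectors, and every subspace is the annihilator of its annihilator. So a finitely supported row vector which kills $\ker\C$ has the form $y\C$ with $y$ finitely supported. Applied to the rows of $\Omega$, this gives $\D\C=\Omega$ for some $\D$. By Lemma \ref{lem:lead}(b), row $a$ of $\D$ is supported in $[a-n,a]$.

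The translate $\C':=\Z^{-1}\C\Z$ is a $\pi$-prefrieze which also kills $\ker\C$. Hence row $a$ of $\C-\C'$ has the form $y\C$. This row vanishes in each position $b$ with $b>a$ or $\pi(b)\leq a$, because $\C$ and $\C'$ have the same prescribed entries there. If $y\neq0$, Lemma \ref{lem:lead}(b) shows first that $\max\supp y\leq a$, and then that the row is nonzero in a position $\pi^{-1}(c)$ with $c\leq a$. This is a contradiction. So $\C=\C'$ commutes with $\Omega$, and $\C\D=\C\Omega\C^{-1}=\Omega$.
\end{proof}

\subsection{Periodicity, duality, and solutions (Theorems \ref{thm:dual} and \ref{thm:sol})}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Since $\C$ commutes with $\D$, it commutes with $\C\D=\Omega$, so it is periodic. Applying $*$ to the factorization gives $\C^\dagger\C^*=\C^*\C^\dagger=\Omega_\sigma$. By Theorem \ref{thm:char} for $\sigma$, the $\sigma$-prefrieze $\C^\dagger$ is a frieze with dual $\C$.
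\end{proof}

Folding the factorization gives
\begin{equation}\label{eq:complex}
\overline\C\,\overline\D=\overline\D\,\overline\C=0.
\end{equation}
The fold of $\C^\dagger$, formed with the sign $(-1)^{h-1}$ that belongs to a $\sigma$-frieze, is $\E\overline\D\E$, where $\E$ is now $n\times n$.

Write $L:=L_1=S_\pi(0,n+1)$. For $b\in L$, column $b$ of $\C$ is supported in $[n]$, so folding does not change it. By unitriangularity and Lemma \ref{lem:tri},
\begin{equation}\label{eq:minors}
\det\overline\C_{L,L}=\det\overline\C_{\pi(L),L}=1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
All solutions are superperiodic, so they are identified with $\ker\overline\C$. By \eqref{eq:minors} for $\C$ and for $\C^\dagger$, the ranks of $\overline\C$ and $\overline\D$ are at least $k$ and $h$. By \eqref{eq:complex}, the columns of $\overline\D$ therefore span $\ker\overline\C$.

Let $b\in[n]$. If $\pi(b)\neq b$, then column $b$ of $\D$ is supported in $[b,b+n)$, so column $b$ of $\overline\D$ is $(x^b_1,\dots,x^b_n)$. If $\pi(b)=b$, then column $b$ of $\overline\C$ is the $b$th unit vector, so column $b$ of $\overline\D$ vanishes by \eqref{eq:complex}. Finally, $x^{b+n}=\ep x^b$.
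\end{proof}

\subsection{The parametrization (Theorem \ref{thm:param})}

Moving the first of $k$ columns to the end costs the sign $\ep$. Hence, if a $k$-element set $I$ lies in an interval of length $n$, then $\det\A_I$ is the determinant of the $v_i$, $i\in I$, taken in increasing order. Also, for periodic banded $\D$, the equation $\A\overline\D=0$ says that $\sum_cv_c\D_{c,b}=0$ for all $b$.

\begin{lemma}\label{lem:rel}
Let $\A$ be a $k\times n$-matrix with $\det\A_L=1$. Then $\A$ is $\sigma$-unimodular if and only if $\A\overline\D=0$ for some $\D$ such that $\D^*$ is a periodic $\sigma$-prefrieze.
\end{lemma}

\begin{proof}
The positions allowed in column $b$ of a $\sigma$-prefrieze are $\sigma(b)$ and those in $L_b\cap[b,\sigma(b)]$. Call $\sum d_cv_c=0$ a \emph{$b$-relation} if $d$ is supported on these positions and $d_{\sigma(b)}=(-1)^{p(b)}$. Any $b$-relation gives
\begin{equation}\label{eq:step}
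\det\A_{L_{b+1}}=d_b\det\A_{L_b}.
\end{equation}
This is trivial if $\sigma(b)=b$. Otherwise, move $v_{\sigma(b)}$ to the front on the left side, at a cost of $(-1)^{p(b)-1}$, and substitute the relation.

Suppose $\A$ is $\sigma$-unimodular. The $v_c$ with $c\in L_b\cap[b,\sigma(b)]$ are independent, so the rank condition puts $v_{\sigma(b)}$ in their span if $\sigma(b)<b+n$. The same holds if $\sigma(b)=b+n$, as $v_{b+n}=\ep v_b$. So a $b$-relation exists, and $d_b=1$ by \eqref{eq:step}. Take these relations for $b\in[n]$ as columns of $\D$, and extend periodically.

Conversely, the columns of $\D$ are $b$-relations with $d_b=1$, so every $\det\A_{L_b}$ is $1$. If $c\geq a$ and $c\notin L_a$, then $\sigma^{-1}(c)\geq a$, and the $\sigma^{-1}(c)$-relation puts $v_c$ in the span of $v_a,\dots,v_{c-1}$. The rank condition follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}]
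\emph{The fold.} Let $\sigma(a)\neq a$ and $a-n<b\leq a$. By Cramer's rule, $t_a\cdot v_b$ is the determinant of $v_b$ followed by the $v_c$ with $c\in L_a\sm\{a\}$. Move $v_b$ to the end and replace it by $v_{b+n}$, which preserves the determinant. To sort the columns, it must then pass the elements of $L_a$ larger than $b+n$, which form the set $S_\pi(b,a)+n$. Therefore
\begin{equation}\label{eq:cramer}
\Fr(\A)_{a,b}=t_a\cdot v_b.
\end{equation}
If $\sigma(a)=a$, then $t_a=0$ and row $a$ of $\Fr(\A)$ is row $a$ of $\Omega$, which folds to zero. So the fold of $\Fr(\A)$ is $\tau(\A)^\top\A$.

\emph{The factorization.} Let $\D$ be any matrix as in Lemma \ref{lem:rel}. We claim that
\begin{equation}\label{eq:FD}
\Fr(\A)\,\D=\Omega.
\end{equation}
Fix $b$. For $m$ not a loop of $\sigma$, put $g(m):=\sum_{c\leq m}(t_m\cdot v_c)\D_{c,b}$. Clearly $g(m)=\delta_{m,b}$ for $m\leq b$. If $m>b$, then each $c>m$ with $\D_{c,b}\neq0$ has $\sigma^{-1}(c)\leq b<m$. Such a $c$ lies in $L_m\sm\{m\}$, so $t_m\cdot v_c=0$. We may thus sum over all $c$, and $g(m)=t_m\cdot\sum_cv_c\D_{c,b}=0$. Now, if $\sigma(a)\neq a$, then \eqref{eq:cramer} gives
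\[ (\Fr(\A)\D)_{a,b}=g(a)-\ep\,g(a-n)=\Omega_{a,b}. \]
If $\sigma(a)=a$, then rows $a$ and $a-n$ of $\D$ are rows of the identity, and row $a$ of $\Fr(\A)$ is that of $\Omega$. This proves \eqref{eq:FD}.

Since $\D$ is periodic, also $\D\Fr(\A)=\D\Omega\D^{-1}=\Omega$. Applying $*$ and Theorem \ref{thm:char}, we find that $\D^*$ is a $\sigma$-frieze with dual $\Fr(\A)$. So $\Fr(\A)$ is a $\pi$-frieze by Theorem \ref{thm:dual}.

\emph{The inverse.} Let $\C$ be a $\pi$-frieze, $\D=(\C^\dagger)^*$, and $\A:=\overline\C_{L,[n]}$. Then $\det\A_L=1$ by \eqref{eq:minors} and $\A\overline\D=0$ by \eqref{eq:complex}, so $\A$ is $\sigma$-unimodular by Lemma \ref{lem:rel}. By \eqref{eq:FD}, $\Fr(\A)=\Omega\D^{-1}=\C$.

Conversely, if $\C=\Fr(\A)$, then $\overline\C=\tau(\A)^\top\A$, and \eqref{eq:minors} becomes
\begin{equation}\label{eq:tauminors}
\det\tau(\A)_L=\det\tau(\A)_{\pi(L)}=1.
\end{equation}
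Hence $\overline\C_{L,[n]}=(\tau(\A)_L)^\top\A$ lies in the $\SL(k)$-orbit of $\A$.
\end{proof}

\subsection{Duality and the twist (Theorem \ref{thm:twist})}

We recall a standard fact. Suppose $\M$ and $\N$ are $k\times n$ and $h\times n$, both of full row rank, and $\M\E\N^\top=0$. Then $\det\M_I=\lambda\det\N_{[n]\sm I}$ for a constant $\lambda\neq0$ and all $k$-element sets $I\subset[n]$. To see this, add $h$ rows below $\M$ to get an invertible matrix $\G$. The last $h$ columns of $\G^{-1}$ and the columns of $\E\N^\top$ are two bases of $\ker\M$, so Jacobi's identity gives the claim.

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Let $\C=\Fr(\A)$. By Theorems \ref{thm:dual} and \ref{thm:param}, there is a $\pi$-unimodular $\B$ with $\Fr(\B)=\C^\dagger$, and
\[ \overline\C=\tau(\A)^\top\A,\qquad\overline\D=\E\,\tau(\B)^\top\B\,\E. \]
The matrices $\A,\B,\tau(\A),\tau(\B)$ have full row rank, the twists by \eqref{eq:tauminors}. Cancelling the outer factors in \eqref{eq:complex} leaves
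\[ \A\,\E\,\tau(\B)^\top=0\qquad\text{and}\qquad\B\,\E\,\tau(\A)^\top=0. \]
The complement of $\pi(L)$ in $[n]$ is $\{c\in[n]\mid\pi^{-1}(c)<1\}$, which is a landing schedule of $\pi$. So $\det\B_{[n]\sm\pi(L)}=1=\det\tau(\A)_{\pi(L)}$, and $\lambda=1$ for the pair $\tau(\A),\B$. Thus $\B$ is a positive complement of $\tau(\A)$, and $\Fr(\tau(\A)^\ddagger)=\Fr(\A)^\dagger$. Exchanging $\pi$ and $\sigma$ shows that $\tau(\B)$ is a positive complement of $\A$. After multiplying $\B$ by an element of $\SL(h)$, we may assume that $\tau(\B)$ is the given $\A^\ddagger$.

For uniqueness, let $\B'$ be $\pi$-unimodular with $\tau(\B')=\tau(\B)$. By what was just shown,
\[ \Fr(\B')^\dagger=\Fr(\tau(\B)^\ddagger)=\Fr(\B)^\dagger. \]
So $\B'=\G\B$ with $\G\in\SL(h)$, by Theorems \ref{thm:dual} and \ref{thm:param}. Then $(\G^\top)^{-1}\tau(\B)=\tau(\B)$, which forces $\G=1$.
\end{proof}

\appendix
\section{Collected notational conventions}

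\begin{itemize}
\item All intervals are intervals of integers, and $[n]=[1,n]$.
\item $\M_{P,Q}$ has rows $P$ and columns $Q$, each in increasing order. An empty determinant is $1$.
\item $\pi$ has $h$ balls and is the shape of the frieze $\C$. Its dual $\sigma$ has $k=n-h$ balls and is the shape of $\C^\dagger$.
\item $\M^*$ is $\M$ with its entries multiplied by $(-1)^{a+b}$, and $\overline\M$ is the fold of $\M$.
\item When $\pi$ and $\sigma$ are exchanged, so are $h$ and $k$; in particular $\ep$ becomes $(-1)^{h-1}$.
\end{itemize}

\begin{thebibliography}{MGOST14}

\bibitem[BFGST21]{BFGST21} K.~Baur, E.~Faber, S.~Gratz, K.~Serhiyenko, and G.~Todorov, \emph{Friezes satisfying higher $\SL_k$-determinants}, Algebra Number Theory \textbf{15} (2021), 29--68.

\bibitem[Cox71]{Cox71} H.~S.~M. Coxeter, \emph{Frieze patterns}, Acta Arith. \textbf{18} (1971), 297--310.

\bibitem[DM22]{DM22} R.~Docampo and G.~Muller, \emph{Juggler's friezes}, arXiv:2208.09025.

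\bibitem[Eis80]{Eis80} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[KLS13]{KLS13} A.~Knutson, T.~Lam, and D.~E. Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. \textbf{149} (2013), 1710--1752.

\bibitem[Kri15]{Kri15} I.~Krichever, \emph{Commuting difference operators and the combinatorial Gale transform}, Funct. Anal. Appl. \textbf{49} (2015), 175--188; arXiv:1403.4629.

\bibitem[MGOST14]{MGOST14} S.~Morier-Genoud, V.~Ovsienko, R.~E. Schwartz, and S.~Tabachnikov, \emph{Linear difference equations, frieze patterns, and the combinatorial Gale transform}, Forum Math. Sigma \textbf{2} (2014), e22.

\bibitem[MS16]{MS16} R.~J. Marsh and J.~S. Scott, \emph{Twists of Pl\"ucker coordinates as dimer partition functions}, Comm. Math. Phys. \textbf{341} (2016), 821--884.

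\bibitem[MS17]{MS17} G.~Muller and D.~E. Speyer, \emph{The twist for positroid varieties}, Proc. Lond. Math. Soc. \textbf{115} (2017), 1014--1071.

\bibitem[Mul19]{Mul19} G.~Muller, \emph{Linear recurrences indexed by $\ZZ$}, arXiv:1906.04311.

\end{thebibliography}

\end{document}
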